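\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=25mm,right=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dw}{\mathrm{Dw}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}

\title{GKZ Systems and Gauss--Manin Connections of Arbitrary Monomial Families of Hypersurfaces}
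\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For deformations of Fermat hypersurfaces, Negishi showed that each nonzero eigenspace of the primitive Gauss--Manin connection is the image of a contiguity operator between GKZ systems. We remove the Fermat hypothesis. For every monomial family of quasi-smooth weighted projective hypersurfaces, the connection is a direct sum of such images, indexed by certain coordinate subspaces, with explicit generators and multiplicities. For Fermat deformations we also determine exactly how far the parameter must be shifted.
\end{abstract}

\section{Introduction}

The differential equations for the periods of a smooth projective family are encoded in its Gauss--Manin connection \cite{KO}. If the family is cut out by a polynomial with prescribed monomials and variable coefficients, its periods solve GKZ systems \cite{GKZ}. These systems are usually too large, and one wants to recover the connection from them.

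Negishi \cite[Theorem~3.10]{N} did this for hypersurfaces of degree $d\ge n$ in $\mathbb P^{n-1}$ whose monomials include $x_1^d,\dots,x_n^d$. He proved that each nonzero eigenspace of the diagonal symmetry group on primitive cohomology is the Fourier transform of the minimal extension of a Kummer module. Hence it is irreducible, and it is the image of a contiguity operator of sufficiently high order.

This fails without the Fermat monomials. Consider the quintic threefolds
\begin{equation}\label{eq:quintic}
x_2\,g(x_1,\dots,x_5)+h(x_3,x_4,x_5)=0,
\end{equation}
where $g$ and $h$ are arbitrary forms of degrees $4$ and $5$. The general member is smooth, and there is a single eigenspace, of rank $204$. However, the section $x_2=0$ is a cone over a plane quintic, whose first cohomology splits off as a summand of rank $12$ (Example~\ref{ex:quintic}). We show that all additional summands come from coordinate sections, and we determine them.

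Let $n\ge2$, and let $w=(w_1,\dots,w_n)$ be positive integers without common factor. We consider
\begin{equation}\label{eq:family}
F=\sum_{j=1}^m\lambda_jx^{a_j},\qquad A=(a_1\ \cdots\ a_m)\in\N^{n\times m},\qquad w\cdot a_j=d,
\end{equation}
where $\N=\Z_{\ge0}$. We exclude linear monomials, since they make the primitive cohomology vanish. Let $U\subset S=\spec\C[\lambda_1,\dots,\lambda_m]$ be the open set over which $F=0$ is quasi-smooth in $\mathbb P(w)$, that is, over which $F_\lambda$ has no critical point other than $0$. \emph{Our only assumption is $U\neq\emptyset$.} Let $Y\to U$ be the resulting family.

For $I\subset[n]=\{1,\dots,n\}$, let $A_I$ be the set of columns of $A$ supported in $I$. We call $I$ \emph{relevant} if
\[
2|I|=n+\rank A_I.
\]
For a set $B$ of columns, let $R_B$ be the set of relevant $I$ with $A_I=B$, and put
\begin{equation}\label{eq:gram}
G_B=\Bigl(\prod_{i\notin I\cup I'}\bigl(1-d/w_i\bigr)\Bigr)_{I,I'\in R_B},\qquad e_B=\rank G_B.
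\end{equation}
For $\beta\in\Lambda_B=\Q B\cap\Z^n$, let $L_B(\beta)$ be the Fourier transform of the minimal extension of the Kummer module attached to $B$ and $\beta$. It is the image of a contiguity operator between GKZ systems with matrix $B$ (Proposition~\ref{prop:contig}). Our main result, Theorem~\ref{thm:main}, states that for every $\gamma\in\Z^n$ with $d\mid w\cdot\gamma$,
\begin{equation}\label{eq:main}
H^{n-2}_{\dR}(Y/U)^{\mathrm{prim}}_{\gamma}\ \cong\ \bigoplus_{B:\,R_B\ne\emptyset}\ \ \bigoplus_{\substack{\beta\in\Lambda_B/\Z B\\ \beta\equiv\gamma\bmod\Z A}}\bigl(L_B(\beta)|_U\bigr)^{\oplus e_B}.
\end{equation}
Each $L_B(\beta)|_U$ here is zero or an irreducible connection, and its copies are generated by the explicit forms \eqref{eq:omega}. The isomorphism holds on all of $U$, including the members that are degenerate for their Newton polytope. In ordinary projective space one can replace $e_B$ by $|R_B|$ whenever $d>n/2+1$. This bound is optimal for even $n$ (Example~\ref{ex:sharp}).

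The proof has two parts. A weight argument for the monomial map $x\mapsto(x^{a_j})_j$ shows that the relevant subspaces generate the cohomology. We then find all relations among their contributions by computing linking numbers, which produces the matrices $G_B$.

For Fermat deformations only $[n]$ is relevant. We recover Negishi's theorem and extend it from $U$ to $S$. In this case we also replace the condition ``sufficiently high order'' by a necessary and sufficient one (Theorem~\ref{thm:shift}).

The relation between minimal extensions and contiguity operators goes back to Schulze--Walther \cite{SW}, Reichelt \cite{R} and Reichelt--Sevenheck \cite{RS}. Weights and composition factors on a single torus are studied in \cite{DL,Fu,RW}. Adolphson and Sperber \cite{AS} treat one-parameter deformations of Delsarte polynomials. Asakura and Matsubara-Heo \cite{AM} study limiting periods of monomial families by reduction to the Fermat case. For the system of all hypersurfaces of large degree through a subvariety, the monodromy is irreducible modulo cycle classes \cite{OS,DF}. When $B=\emptyset$, our generators are the Jacobian determinants known to represent complete intersection cycles \cite{V}. The idea of using relevant strata and their intersection forms comes from the theory of proper semismall maps \cite{dCM}, although our map need not be proper or semismall.

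Section~2 collects facts on Dwork cohomology and GKZ systems. Section~3 constructs the generators and proves the main theorem, using the relations computed in Section~4. Section~5 treats Fermat deformations and two examples.

\section{Preliminaries}

\subsection{Dwork cohomology and $\mathcal D$-modules}

Let $D$ be the Weyl algebra of $S$, with $\partial_j=\partial/\partial\lambda_j$, and let $S^\vee$ be the dual space, with coordinates $\xi_j$. The Fourier transform $\FT$ turns a $\mathcal D$-module on $S^\vee$ into a $D$-module by $\partial_j=\xi_j$ and $\lambda_j=-\partial_{\xi_j}$. It is an equivalence of categories, and it commutes with duality up to the involution $\epsilon:\lambda\mapsto-\lambda$.

A \emph{connection} is an $\cO$-coherent $\mathcal D$-module, and its \emph{fibres} are the stalks of its local system of horizontal sections. The restriction of an irreducible holonomic module to an open set is zero or irreducible, and in the second case it determines the module.

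Let $X$ be a smooth affine variety of dimension $N$ with a morphism $\psi:X\to S^\vee$, and put $f=\sum_j\lambda_j\psi_j$. Computing the direct image through the graph of $\psi$ gives
\[
H^k_{\Dw}(X):=H^k\bigl(\Omega^\bullet(X)[\lambda],\ \dd+\dd f\wedge\bigr)=\FT\bigl(\mathcal H^{k-N}\psi_+\cO_X\bigr).
\]
Here $\dd$ is the differential on $X$, and $\partial_j$ acts by $\partial/\partial\lambda_j+\psi_j$. The module $\mathcal H^{k-N}\psi_+\cO_X$ underlies a mixed Hodge module of weights $\ge k$. Let $W^k(X)\subset H^k_{\Dw}(X)$ be the Fourier transform of its part of weight $k$. We use the following standard consequences of Saito's theory \cite{Sa}.
\begin{enumerate}[(W1)]
\item $W^k(X)$ is semisimple and contains the image of $\FT(\mathcal H^{k-N}\psi_!\cO_X)$.
\item Let $Z\subset X$ be a smooth divisor with complement $X^\circ$. The Gysin sequence
\[
H^{k-1}_{\Dw}(X^\circ)\to H^{k-2}_{\Dw}(Z)\to H^k_{\Dw}(X)\to H^k_{\Dw}(X^\circ)
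\]
induces an exact sequence $W^{k-2}(Z)\to W^k(X)\to W^k(X^\circ)\to0$.
\item If $\psi$ is quasi-finite, then $H^k_{\Dw}(X)=0$ for $k\ne N$, and $W^N(X)$ is the Fourier transform of $\psi_{!+}\cO_X=\operatorname{Im}(\psi_!\cO_X\to\psi_+\cO_X)$.
\end{enumerate}

For the rest of this subsection, let $X=\A^N$ have positive weights, and let all $\psi_j$ be weighted homogeneous of degree $d$. Let $U_X$ be the set of $\lambda$ for which $f_\lambda$ has no critical point outside $0$. Put $P^\pm(f_\lambda)=\{\pm\re f_\lambda\ge0\}$. We write $H^k_Z(X)$ for complex cohomology with supports in a closed set $Z$. A \emph{cone} is a subset stable under the weighted action of $\R_{>0}$, and $\Sigma\subset X$ denotes the unit sphere.

\begin{proposition}\label{prop:betti}
The module $H^k_{\Dw}(X)$ is regular holonomic. On a dense open set containing $U_X$ it is a connection with fibres $H^k_{P^+(f_\lambda)}(X)$. This description is compatible, up to nonzero constants, with homogeneous pullbacks and with Gysin maps of coordinate subspaces.
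\end{proposition}

\begin{proof}
The cohomology modules of $\psi_+\cO_X$ and $\psi_!\cO_X$ are regular holonomic and monodromic. On such modules $\FT$ preserves regularity and corresponds functorially, up to shift, to the Fourier--Sato transform
\[
\mathcal F^\wedge=Rp_{2*}R\Gamma_{\{\re\sum\lambda_j\xi_j\ge0\}}\,p_1^{-1}\mathcal F,
\]
where $p_1,p_2$ are the projections of $S^\vee\times S$; see \cite[\S7]{Br} and \cite[\S3.7]{KS}. For $\mathcal F=R\psi_*\C$, this is the direct image on $S$ of $R\Gamma_{\{\re f\ge0\}}\C_{X\times S}$.

It remains to see where $\{\re f<0\}\to S$ is locally trivial. By homogeneity this set is the product of $\{f=-1\}$ with a half-plane, so it is locally trivial over a dense Zariski open set. It is also locally trivial over $U_X$ by Ehresmann's theorem, since there $0$ is a regular value of $\re f_\lambda$ on $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:cone}
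Fix $\lambda$, and let $C$ be the union of $\{0\}$ and the critical locus of $f_\lambda$. There are closed cones $Z^\pm\subset\{\pm\re f_\lambda>0\}\cup C$ such that the maps $H^\bullet_{Z^\pm}(X)\to H^\bullet_{P^\pm(f_\lambda)}(X)$ are bijective.
\end{lemma}

\begin{proof}
By Euler's relation $f_\lambda$ vanishes on $C$, and $\re f_\lambda=0$ defines a smooth hypersurface in $\Sigma\setminus C$. Let $\mathcal N$ be the open cone over a bicollar of this hypersurface, and put $Z^\pm=P^\pm\setminus\mathcal N$. By excision, $H^\bullet(X\setminus Z^\pm,X\setminus P^\pm)=H^\bullet(\mathcal N,\mathcal N\setminus P^\pm)=0$.
\end{proof}

\subsection{GKZ systems and minimal extensions}

Let $B$ be a set of columns of $A$, of rank $r$. We identify columns with their indices and put
\[
F_B=\sum_{j\in B}\lambda_jx^{a_j},\qquad \partial_B=\prod_{j\in B}\partial_j,\qquad b=\sum_{j\in B}a_j.
\]
The GKZ system $M_B(\beta)$ on $S$ is $D/H_B(\beta)$, where $H_B(\beta)$ is the left ideal generated by
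\[
\partial_j\ \ (j\notin B),\qquad \partial^u-\partial^v\ \ (u,v\in\N^B,\ Bu=Bv),\qquad \sum_{j\in B}a_{ij}\lambda_j\partial_j-\beta_i\ \ (i\in[n]).
\]
Let $\Lambda_B^\circ$ be the set of points of $\Lambda_B$ in the relative interior of $\R_{\ge0}B$. It meets every class of the finite group $\Lambda_B/\Z B$.

The torus $O_B=\spec\C[\Z B]$ has an immersion $\phi^B$ into $S^\vee$, with components $x^{a_j}$ for $j\in B$ and $0$ otherwise. The torus $T_B=\spec\C[\Lambda_B]$ is a finite \'etale cover of $O_B$. The direct image of $\cO_{T_B}$ is the sum of the Kummer modules $\mathcal K_\beta=x^\beta\C[\Z B]$. Using (W3), we put
\[
L_B(\beta)=\FT(\phi^B_{!+}\mathcal K_\beta),\qquad L_B=\bigoplus_{\beta\in\Lambda_B/\Z B}L_B(\beta)=W^r(T_B).
\]
The modules $L_B(\beta)$ are irreducible, and distinct pairs $(B,\beta\bmod\Z B)$ give non-isomorphic modules. The dual of $L_B$ is $\epsilon^*L_B$. For $B=\emptyset$ we have $L_B=\cO_S$.

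Let $\Omega_B$ be a nonzero invariant $r$-form on $T_B$, and put $\eta_\nu=x^\nu\Omega_B$. A linear form $h$ on $\Q B$ defines an invariant vector field, and
\begin{equation}\label{eq:euler}
(\dd+\dd F_B\wedge)(x^\nu\iota_h\Omega_B)=h(\nu)\eta_\nu+\sum_{j\in B}h(a_j)\lambda_j\eta_{\nu+a_j}.
\end{equation}
Call $Q\subset\Lambda_B$ \emph{stable} if $Q+\N B\subset Q$. For such $Q$, let $M_B[Q]$ be the quotient of $\bigoplus_{\nu\in Q}\C[\lambda]\eta_\nu$ by the $\C[\lambda]$-span of the elements \eqref{eq:euler} with $\nu\in Q$. It is a $D$-module, with $\partial_j\eta_\nu=\eta_{\nu+a_j}$ for $j\in B$ and $\partial_j\eta_\nu=0$ otherwise. Directly from the definitions,
\[
M_B[\beta+\N B]=M_B(-\beta),\qquad M_B[\beta+\Z B]=\FT(\phi^B_+\mathcal K_\beta)\subset H^r_{\Dw}(T_B).
\]
The contiguity operator $\cdot\partial^u:M_B(-\beta)\to M_B(-\beta+Bu)$ is induced by the inclusion $\beta+\N B\subset\beta-Bu+\N B$. Since the saturation of $\N B$ is finite over $\N B$, there is $c\in\N B$ with
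\begin{equation}\label{eq:conductor}
c+(\R_{\ge0}B\cap\Z B)\subset\N B.
\end{equation}

The next lemma adapts the argument of \cite[Proposition~3.4]{N}. The proposition after it is a version of \cite[Proposition~3.8]{N} that keeps track of a generator.

\begin{lemma}\label{lem:raise}
If $\beta\in\Lambda_B^\circ$, then $\eta_\beta\in D\,\partial_B^k\eta_\beta$ in $M_B(-\beta)$ for every $k$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_p$ be integral linear forms that are nonnegative on $B$ and define the facets of $\R_{\ge0}B$. They are positive on $\beta+\N B$. Thus \eqref{eq:euler} with $h=h_l$ expresses $\eta_\nu$ through terms on which $h_l$ is larger and no other $h_{l'}$ is smaller. By iteration, $\eta_\beta$ is a $\C[\lambda]$-combination of elements $\eta_\nu$ with all $h_l(\nu)$ as large as we wish. By \eqref{eq:conductor}, such $\nu$ lie in $\beta+kb+\N B$.
\end{proof}

\begin{proposition}\label{prop:contig}
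If $\beta\in\Lambda_B^\circ$, then $[\eta_\beta]$ generates $L_B(\beta)$, and for all large $k$
\[
L_B(\beta)\cong\operatorname{Im}\bigl(\cdot\partial_B^k:M_B(-\beta)\to M_B(-\beta+kb)\bigr).
\]
\end{proposition}

\begin{proof}
The torus $O_B$ is the locus $\prod_{j\in B}\xi_j\ne0$ in its closure. Hence $M_B[\beta+\Z B]$ is the localization of $L_B(\beta)$ at $\partial_B$. So $\partial_B^k[\eta_\beta]\in L_B(\beta)$ for some $k$, and $[\eta_\beta]\in L_B(\beta)$ by Lemma~\ref{lem:raise}. This class is nonzero, since it generates the localization over $D[\partial_B^{-1}]$. It therefore generates the irreducible module $L_B(\beta)$.

The direct limit of the modules $M_B(-\beta+kb)$ is $M_B[\beta+\Z B]$. As $M_B(-\beta)$ is Noetherian, the kernels of the maps $\cdot\partial_B^k$ stabilize to the kernel of $M_B(-\beta)\to L_B(\beta)$.
\end{proof}

\section{The Gauss--Manin Connection of a Monomial Family}

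\subsection{Relative de Rham cohomology}

Let $F$ be as in \eqref{eq:family}, with $U\ne\emptyset$. Every variable then occurs in a nonlinear monomial, so $w_i<d$. Subvarieties of $\A^n$ are mapped to $S^\vee$ by $\pi(x)=(x^{a_1},\dots,x^{a_m})$.

For $\lambda\in U$, both $Y_\lambda$ and $\mathbb P(w)$ are rational homology manifolds. The primitive cohomology is the kernel of the Gysin map $H^{n-2}(Y_\lambda)\to H^n(\mathbb P(w))$. We write $H^{n-2}_{\dR}(Y/U)^{\mathrm{prim}}$ for the regular connection attached to this local system. In ordinary projective space it is the connection of \cite{KO}.

The group $\Gamma_A=\{\zeta\in(\C^\times)^n:\zeta^{a_j}=1\text{ for all }j\}$ acts by pullback on this connection and on $H^n_{\Dw}(\A^n)$. Its character group is $\Z^n/\Z A$, and a subscript $\gamma$ denotes an eigenspace. We have $H^n_{P^+(F_\lambda)}(\A^n)=H^{n-1}(F_\lambda^{-1}(-1))$, and the quotient of $F_\lambda^{-1}(-1)$ by $\mu_d\subset\Gamma_A$ is $\mathbb P(w)\setminus Y_\lambda$. Proposition~\ref{prop:betti} and the residue isomorphism therefore give
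\begin{equation}\label{eq:compare}
H^{n-2}_{\dR}(Y/U)^{\mathrm{prim}}_\gamma\cong H^n_{\Dw}(\A^n)_\gamma|_U\qquad\text{if }d\mid w\cdot\gamma.
\end{equation}
The left side is zero for other $\gamma$. For ordinary projective space, see also \cite{DMSS}.

\begin{proposition}\label{prop:pure}
We have $W^n(\A^n)|_U=H^n_{\Dw}(\A^n)|_U$.
\end{proposition}

\begin{proof}
Let $\lambda\in U$, and take $Z^+\subset\{\re F_\lambda>0\}\cup\{0\}$ as in Lemma~\ref{lem:cone}. Since $Z^+\cap\Sigma$ is compact, $\pi$ is proper on $Z^+$, and $\re F_{\lambda'}\ge0$ on $Z^+$ for all $\lambda'$ near $\lambda$.

Put $\mathcal F=R\pi_*R\Gamma_{Z^+}\C$. By the second property, $\mathcal F^\wedge$ is constant near $\lambda$, with cohomology $H^\bullet_{Z^+}(\A^n)$. So $\mathcal F^\wedge\to(R\pi_*\C)^\wedge$ is an isomorphism at $\lambda$. By the first property, $\mathcal F\to R\pi_*\C$ factors through $R\pi_!\C$. Taking $\lambda$ general, we see that $\FT(\mathcal H^0\pi_!\cO)\to H^n_{\Dw}(\A^n)$ is generically surjective. The target is a connection on $U$, so the map is surjective on $U$. Now apply (W1).
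\end{proof}

\subsection{GKZ systems associated with coordinate subspaces}

Let $I\subset[n]$, $B=A_I$ and $r=\rank B$. Let $J\subset I$ be the set of variables that occur in $F_B$.

\begin{lemma}\label{lem:section}
\begin{enumerate}[(1)]
\item We have $H^k_{\Dw}(\G^I)=0$ for $k<r$ and $W^k(\G^I)=0$ for $k\ne r$. Pullback identifies $H^r_{\Dw}(T_B)$ with $H^r_{\Dw}(\G^I)$, and $L_B$ with $W^r(\G^I)$.
\item The restriction $W^r(\A^J)\to W^r(\G^J)=L_B$ has a section $s_B$, and $s_B[\eta_\beta]=[\eta_\beta]$ for all $\beta\in\Lambda_B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda_B$ is a direct summand of $\Z^I$, we have $\G^I\cong T_B\times\G^{|I|-r}$ over $S^\vee$. The $l$-th cohomology of a torus has weight $2l$. So (1) follows from (W3) and the K\"unneth formula.

A section $s_B$ exists by (W2) and (W1). The restriction $H^r_{\Dw}(\A^J)\to H^r_{\Dw}(\G^J)$ is localization at $\partial_B$, because $\G^J$ is the locus $\prod_{j\in B}x^{a_j}\ne0$. Thus $s_B$ becomes bijective after localization, and its cokernel in $H^r_{\Dw}(\A^J)$ is $\partial_B$-torsion.

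If $\nu\in\Lambda_B^\circ$, then $\nu_i\ge1$ for all $i\in J$, so the forms in \eqref{eq:euler} are regular on $\A^J$. We obtain a homomorphism $M_B(-\beta)\to H^r_{\Dw}(\A^J)$. Lemma~\ref{lem:raise} now shows that $[\eta_\beta]\in s_B(L_B)$. Restricting to $\G^J$ gives $[\eta_\beta]=s_B[\eta_\beta]$.
\end{proof}

For $K'\supset I$, we compose $s_B$ with the pullback to $\A^I$ and the Gysin map to $\A^{K'}$. This gives
\[
\sigma_{I,K'}:L_B\to W^{r+2|K'\setminus I|}(\A^{K'}),\qquad \sigma_I:=\sigma_{I,[n]}.
\]
The target of $\sigma_I$ has degree $n$ exactly when $I$ is relevant.

These maps are explicit. For $i\notin I$, let $x_ig_i$ be the sum of those terms of $F$ in which $i$ is the largest index outside $I$ that occurs. Then
\begin{equation}\label{eq:split}
F=F_{A_I}+\sum_{i\notin I}x_ig_i.
\end{equation}
Adjoin the variables $x_i$, $i\notin I$, in increasing order. Each Gysin map sends a cocycle $\eta$ to the coboundary of $(\dd x_i/x_i)\wedge\eta$, which is $\dd g_i\wedge\dd x_i\wedge\eta$. Hence, for $\beta\in\Lambda_B^\circ$,
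\begin{equation}\label{eq:omega}
\omega_{I,\beta}:=\sigma_I[\eta_\beta]=\Bigl[x^\beta\,\Omega_B\wedge\bigwedge_{i\notin I}(\dd g_i\wedge\dd x_i)\Bigr].
\end{equation}
Each $x_ig_i$ is $\Gamma_A$-invariant, so $\omega_{I,\beta}$ lies in the eigenspace of $\beta$.

\begin{proposition}\label{prop:span}
The map
\[
\sigma=\sum_I\sigma_I:\bigoplus_{I\ \mathrm{relevant}}L_{A_I}\longrightarrow W^n(\A^n)
\]
is surjective. It is bijective if
\begin{equation}\label{eq:semismall}
2|I|\le n+\rank A_I\quad\text{for all }I\subset[n].
\end{equation}
\end{proposition}

\begin{proof}
For $K\subset K'\subset[n]$, put $X(K,K')=\G^K\times\A^{K'\setminus K}$ and $k=2|K'|-n$. Restricting the maps $\sigma_{I,K'}$ gives
\[
\sigma(K,K'):\bigoplus_{\substack{I\ \mathrm{relevant}\\K\subset I\subset K'}}L_{A_I}\longrightarrow W^k(X(K,K')).
\]
We claim that this map is surjective. Under \eqref{eq:semismall}, we claim that it is bijective and that $H^l_{\Dw}(X(K,K'))=0$ for $l<k$. The proposition is the case $(\emptyset,[n])$.

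We use induction on $|K'\setminus K|$. For $K=K'$ the claims follow from Lemma~\ref{lem:section}(1). Otherwise choose $i\in K'\setminus K$. Apply (W2) to the divisor $Z=X(K,K'\setminus\{i\})$, whose complement is $X^\circ=X(K\cup\{i\},K')$. On the summands with $i\notin I$, the map $\sigma(K,K')$ is $\sigma(K,K'\setminus\{i\})$ followed by the Gysin map. On the summands with $i\in I$, its restriction to $X^\circ$ is $\sigma(K\cup\{i\},K')$. Surjectivity follows.

Under \eqref{eq:semismall}, the vanishing follows from the Gysin sequence. Moreover $H^{k-1}_{\Dw}(X^\circ)=0$, so the Gysin map into degree $k$ is injective. Hence $\sigma(K,K')$ is injective.
\end{proof}

\begin{lemma}\label{lem:crit}
For $\lambda\in U$ and $I\subset[n]$, the critical locus of $F_\lambda|_{\A^I}$ has dimension at most $n-|I|$.
\end{lemma}

\begin{proof}
By homogeneity all its components contain $0$. The $n-|I|$ equations $\partial F_\lambda/\partial x_i=0$, $i\notin I$, cut it down to $\{0\}$.
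\end{proof}

\begin{lemma}\label{lem:semismall}
If no $x^{a_j}$ is a squarefree monomial in at most $n/2+1$ variables, then \eqref{eq:semismall} holds.
\end{lemma}

\begin{proof}
Suppose that $|I|-\rank A_I\ge e:=n-|I|+1$. Choose a linear surjection $\Q^I\to\Q^e$ that kills the columns of $A_I$, and let $v_i$ be the images of the basis vectors. Choose $K\subset I$ with $|K|=e$ so that $|\det(v_i)_{i\in K}|$ is maximal. By Cramer's rule, every $v_l$ has coordinates in $[-1,1]$ in the basis $(v_i)_{i\in K}$.

Since these vectors are independent, $A_K=\emptyset$. Lemma~\ref{lem:crit} for $K$ gives $e\le n/2$. Lemma~\ref{lem:crit} for $I$ shows that $\A^K$ is not contained in the critical locus of $F_\lambda|_{\A^I}$. Hence $F_{A_I}$ contains a monomial $x_l\prod_{i\in K}x_i^{c_i}$ with $l\in I\setminus K$. Then $v_l=-\sum c_iv_i$, so all $c_i\le1$. This monomial is squarefree and involves at most $n/2+1$ variables, a contradiction.
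\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $F$ be any family \eqref{eq:family} with $U\ne\emptyset$.
\begin{enumerate}[(1)]
\item Let $I\in R_B$ and $\beta\in\Lambda_B^\circ$. Then $L_B(\beta)|_U$ is zero or an irreducible connection, and it is isomorphic to the submodule of $H^n_{\Dw}(\A^n)|_U$ generated by $\omega_{I,\beta}$. These submodules span $H^n_{\Dw}(\A^n)|_U$.
\item For every $\gamma\in\Z^n$, with $e_B$ as in \eqref{eq:gram},
\[
H^n_{\Dw}(\A^n)_\gamma|_U\cong\bigoplus_{B:\,R_B\ne\emptyset}\ \ \bigoplus_{\substack{\beta\in\Lambda_B/\Z B\\ \beta\equiv\gamma\bmod\Z A}}\bigl(L_B(\beta)|_U\bigr)^{\oplus e_B}.
\]
If $d\mid w\cdot\gamma$, this module is $H^{n-2}_{\dR}(Y/U)^{\mathrm{prim}}_\gamma$.
\item If no $x^{a_j}$ is a squarefree monomial in at most $n/2+1$ variables, then (2) holds with $|R_B|$ in place of $e_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
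Put $H=H^n_{\Dw}(\A^n)|_U$. For $R_B\ne\emptyset$, let
\[
\sigma^B=\sum_{I\in R_B}\sigma_I:L_B|_U\otimes\C^{R_B}\longrightarrow H.
\]
By Propositions~\ref{prop:pure} and~\ref{prop:span}, the images of the maps $\sigma^B$ span $H$. Their sum is direct, since they have no irreducible constituent in common. Propositions~\ref{prop:slice} and~\ref{prop:kernel} below show that $L_B|_U$ is a connection and that
\begin{equation}\label{eq:kernel}
\ker\sigma^B=L_B|_U\otimes\ker(G_B\Delta_B)
\end{equation}
for an invertible diagonal matrix $\Delta_B$.

The diagonal entries of $G_B$ are nonzero because $w_i<d$. Thus each $\sigma_I$ is injective on $U$, and (1) follows from Proposition~\ref{prop:contig}. By \eqref{eq:kernel}, the image of $\sigma^B$ is $(L_B|_U)^{\oplus e_B}$. Its $L_B(\beta)$-isotypic part is generated by the classes $\omega_{I,\beta}$, so it lies in the eigenspace of $\beta$. Together with \eqref{eq:compare}, this proves (2). Part (3) follows from Lemma~\ref{lem:semismall} and Proposition~\ref{prop:span}.
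\end{proof}

\begin{corollary}
\begin{enumerate}[(1)]
\item Suppose that $\rank A=n$ and $d\mid w\cdot\gamma$. Negishi's formula $H^{n-2}_{\dR}(Y/U)^{\mathrm{prim}}_\gamma\cong L_A(\gamma)|_U$ holds if and only if $L_{A_I}(\beta)|_U=0$ for all relevant $I\ne[n]$ and all $\beta\in\Lambda_{A_I}\cap(\gamma+\Z A)$.
\item If $I\in R_B$, $\beta\in\Lambda_B^\circ$ and $\omega_{I,\beta}|_U\neq0$, then the full Picard--Fuchs ideal of this class is $\{P\in D:P\partial_B^k\in H_B(-\beta+kb)\}$ for large $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $e_A=1$ and that $e_B\ge1$ whenever $R_B\ne\emptyset$. For (2), the irreducible module $L_B(\beta)$ injects into its sections over $U$, so Proposition~\ref{prop:contig} applies.
\end{proof}

\section{Relations Among the Generators}

\subsection{Linking numbers and degrees}

Let $X=\A^N$ have positive weights, with $N\ge1$. We identify $H^{2N}_{\{0\}}(X)$ with $\C$ by means of the class $[0]$ of the origin. The following pairing is the classical Seifert form.

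\begin{lemma}\label{lem:link}
Let $f$ be weighted homogeneous on $X$, with no critical point outside $0$. There is a perfect pairing
\[
\langle\ ,\ \rangle:H^N_{P^+(f)}(X)\times H^N_{P^-(f)}(X)\to\C,
\]
locally constant in $f$, with the following property. If $\alpha^\pm$ lift to classes supported in closed sets $Z^\pm\subset P^\pm(f)$ with $Z^+\cap Z^-\subset\{0\}$, then $\langle\alpha^+,\alpha^-\rangle$ is the cup product of the lifts.
\end{lemma}

\begin{proof}
Let $\varphi_\tau$ be the gradient flow of $\re f$ on $\Sigma$, extended to $X$ by homogeneity. For $\tau>0$ we have $\varphi_\tau(P^+)\cap P^-=\{0\}$. We define $\langle\alpha^+,\alpha^-\rangle=\varphi_{\tau*}\alpha^+\cup\alpha^-$. By homotopy invariance, this is independent of $\tau$ and locally constant in $f$. Under the isomorphisms $H^N_{P^\pm}(X)\cong\widetilde H_{N-1}(P^\pm\cap\Sigma)$ it is the linking pairing, up to sign, so it is perfect by Alexander duality. Given lifts as in the statement, $\varphi_\tau(Z^+)\cap Z^-\subset\{0\}$ for all $\tau\ge0$, so we may take $\tau=0$.
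\end{proof}

We evaluate such cup products by a form of B\'ezout's theorem. Let $C$ be a $\C^\times$-stable closed algebraic subset of codimension at least $c$ in a weighted affine space $X'$. Cohomology with supports in $C$ vanishes below degree $2c$, so every $z\in H^{2c}_C(X')$ has a unique $\C^\times$-equivariant lift. Forgetting supports gives a number
\[
\delta(z)\in H^{2c}_{\C^\times}(X')=\C,
\]
normalized so that $\delta([0])$ is the product of the weights of $X'$.

Now let $z_l\in H^{2c_l}_{C_l}(X_l)$ be such classes, and let $\kappa_l:X\to X_l$ be equivariant polynomial maps. Assume that $\sum c_l=N$ and $\bigcap\kappa_l^{-1}(C_l)=\{0\}$. Uniqueness of equivariant lifts gives
\begin{equation}\label{eq:bezout}
\prod_l\kappa_l^*z_l=\frac{\prod_l\delta(z_l)}{\text{product of the weights of }X}\,[0].
\end{equation}

\subsection{Generic slices}

Fix $B$ with $R_B\ne\emptyset$, and let $r$ and $J$ be as before. For $\lambda\in U$, let $C\subset\A^J$ be the critical locus of $F_{B,\lambda}$. For $I\in R_B$, Lemma~\ref{lem:crit} gives $\dim C+|I|-|J|\le n-|I|$. Since $I$ is relevant, this says
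\begin{equation}\label{eq:codim}
\operatorname{codim}C\ge r.
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $r\ge1$ and $\lambda\in U$. There is a map $\kappa=(p_i)_{i\in J}:\A^r\to\A^J$, with $p_i$ a form of degree $w_i$, such that $F_{B,\lambda}\circ\kappa$ has no critical point outside $0$ and the induced rational map $\A^r\dashrightarrow T_B$ is dominant.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the vector space of all tuples $(p_i)$. We show that each condition holds for general $\kappa\in\mathcal P$. The evaluation map $\mathcal P\times(\A^r\setminus0)\to\A^J$ is smooth, since it is a linear surjection for each fixed point of $\A^r\setminus0$.

By \eqref{eq:codim}, the preimage of $C$ defines a subset of codimension at least $r$ in $\mathcal P\times\mathbb P^{r-1}$. This subset does not dominate $\mathcal P$. The preimage of the smooth hypersurface $\{F_{B,\lambda}=0\}\setminus C$ is smooth, and so is its general fibre over $\mathcal P$. Thus $F_{B,\lambda}\circ\kappa$ has no critical zero outside $0$ for general $\kappa$. By Euler's relation every critical point is a zero.

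For dominance it suffices to find one $\kappa$ for which the map to $T_B$ is \'etale at $(1,0,\dots,0)$. The vector $(w_i)_{i\in J}$ has nonzero image under the surjection $\C^J\to\operatorname{Lie}T_B$. Choose $v_2,\dots,v_r\in\C^J$ whose images complete it to a basis, and take $p_i=t_1^{w_i}+t_1^{w_i-1}\sum_{l\ge2}v_{l,i}t_l$.
\end{proof}

Let $\lambda\in U$ be general, and take $Z^\pm\subset\A^J$ for $F_{B,\lambda}$ as in Lemma~\ref{lem:cone}. Let
\[
V^\pm\subset H^r_{P^\pm(F_{B,\lambda})}(\A^J)=H^r_{Z^\pm}(\A^J)
\]
be the fibre of $s_B(L_B)$ at $\pm\lambda$. Since $Z^+\cap Z^-\subset C$, inequality \eqref{eq:codim} allows us to define
\[
q:V^+\times V^-\to\C,\qquad q(\alpha^+,\alpha^-)=\delta(\alpha^+\cup\alpha^-).
\]

\begin{proposition}\label{prop:slice}
The module $L_B|_U$ is a connection, and $q$ is a perfect pairing.
\end{proposition}

\begin{proof}
Both claims are clear for $r=0$. Otherwise take any $\lambda\in U$, choose $\kappa$ by Lemma~\ref{lem:kappa}, and form $H'=H^r_{\Dw}(\A^r)$ with respect to $\pi\circ\kappa$.

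Over a dense open subset of $O_B$, the map $\pi\circ\kappa$ is a connected finite \'etale cover that factors through $T_B$. There $\FT^{-1}(H')$ is given by a transitive permutation representation, and $\FT^{-1}(\kappa^*s_B)$ is the pullback of functions from $T_B$. So $\kappa^*s_B$ is nonzero on each $L_B(\beta)$, and it embeds $L_B$ into $H'$. By Proposition~\ref{prop:betti}, $H'$ is a connection near $\lambda$. Hence so is $L_B$, which proves the first claim.

A transitive permutation representation contains each one-dimensional character at most once, by Frobenius reciprocity. Therefore $L_B$ and $H'/L_B$ have no composition factor in common.

Now let $\lambda$ be general. Near $\lambda$, Lemma~\ref{lem:link} gives a perfect flat pairing between $H'$ and $\epsilon^*H'$. Let $L^\perp\subset H'$ be the orthogonal of $\epsilon^*L_B$. Then $H'/L^\perp$ is dual to $\epsilon^*L_B$, so it is isomorphic to $L_B$. Thus $L^\perp$ has the same composition factors as $H'/L_B$, and $L^\perp\cap L_B=0$. The pairing is therefore perfect on $\kappa^*V^+\times\kappa^*V^-$. Finally $\kappa^{-1}(C)=\{0\}$, so Lemma~\ref{lem:link} and \eqref{eq:bezout} give $\langle\kappa^*\alpha^+,\kappa^*\alpha^-\rangle=q(\alpha^+,\alpha^-)$.
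\end{proof}

\subsection{Proof of the equality \eqref{eq:kernel}}

Let $\theta\in H^2_{\{0\}}(\A^1)$ be the class of the origin, and let $p:\A^n\to\A^J$ be the projection. Up to a nonzero constant, $\sigma_I$ acts on the fibres $V^\pm$ by
\[
\sigma_I^{\mathrm{top}}(\alpha^\pm)=p^*\alpha^\pm\cup\prod_{i\notin I}x_i^*\theta\ \in H^n_{P^\pm(F_\lambda)}(\A^n).
\]

\begin{lemma}\label{lem:gram}
Put $c_I=\prod_{i\notin I}w_i$. For $I,I'\in R_B$ and $\alpha^\pm\in V^\pm$,
\[
\langle\sigma_I^{\mathrm{top}}\alpha^+,\sigma_{I'}^{\mathrm{top}}\alpha^-\rangle=\frac{c_Ic_{I'}}{w_1\cdots w_n}\,(G_B)_{I,I'}\;q(\alpha^+,\alpha^-).
\]
\end{lemma}

\begin{proof}
Put $E=[n]\setminus(I\cup I')$. By \eqref{eq:split} for $I\cup I'$, we have $F=F_{A_{I\cup I'}}+\sum_{i\in E}x_ig_i$, where $g_i$ has degree $d-w_i$. We use the $g_i$ to move the two supports apart.

On $\A^2$ with coordinates $(x,y)$, put $\theta^\pm=(x\mp\bar y)^*\theta$. The homotopy $x\mp\tau\bar y$, $0\le\tau\le1$, shows that $\theta^\pm$ and $x^*\theta$ agree in cohomology with supports in $\{\pm\re xy\ge0\}$. The map $(x,y)\mapsto(x-\bar y,x+\bar y)$ reverses orientation, so $\theta^+\cup\theta^-=-[0]$.

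Where $x_i=0$ for all $i\in I'\setminus I$, we have $F=F_B+\sum_{i\in E}x_ig_i$. The same holds with $I$ and $I'$ exchanged. The homotopies therefore keep the supports inside $P^\pm(F_\lambda)$, and our two classes are represented by
\[
p^*\alpha^+\cup\prod_{i\in I'\setminus I}x_i^*\theta\cup\prod_{i\in E}(x_i,g_i)^*\theta^+,\qquad
p^*\alpha^-\cup\prod_{i\in I\setminus I'}x_i^*\theta\cup\prod_{i\in E}(x_i,g_i)^*\theta^-.
\]
Here $\alpha^\pm$ are taken with supports in $Z^\pm$.

Let $x$ lie in both supports. Then $x\in\A^{I\cap I'}$, $p(x)\in C$, and $g_i(x)=0$ for $i\in E$. Since $F$ restricts to $F_B$ on both $\A^I$ and $\A^{I'}$, the derivatives $\partial F_\lambda/\partial x_i$ vanish at $x$ for $i\in I\cup I'$. For $i\in E$ they equal $g_i(x)=0$. Hence $x=0$.

By Lemma~\ref{lem:link}, the pairing is the cup product
\[
p^*(\alpha^+\cup\alpha^-)\cup\prod_{i\in I\triangle I'}x_i^*\theta\cup\prod_{i\in E}(x_i,g_i)^*(-[0]).
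\]
By \eqref{eq:bezout}, this equals
\[
\frac{q(\alpha^+,\alpha^-)}{w_1\cdots w_n}\prod_{i\in I\triangle I'}w_i\prod_{i\in E}w_i(w_i-d).
\]
The lemma follows from $c_Ic_{I'}=\prod_{i\in I\triangle I'}w_i\prod_{i\in E}w_i^2$.
\end{proof}

\begin{proposition}\label{prop:kernel}
Equality \eqref{eq:kernel} holds.
\end{proposition}

\begin{proof}
Both sides are subconnections of $L_B|_U\otimes\C^{R_B}$, so it suffices to compare their fibres at one general $\lambda$. Lemma~\ref{lem:link} gives a perfect flat pairing between $H=H^n_{\Dw}(\A^n)|_U$ and $\epsilon^*H$. For $B'\ne B$, every flat pairing between $L_B|_U$ and $\epsilon^*L_{B'}|_U$ is zero, since it amounts to a homomorphism $L_B|_U\to L_{B'}|_U$.

The images of the maps $\sigma^{B'}$ span $H$, by Propositions~\ref{prop:pure} and~\ref{prop:span}. So an element of $V^+\otimes\C^{R_B}$ is killed by $\sigma^B$ if and only if its image is orthogonal to $\sigma^B(V^-\otimes\C^{R_B})$. By Lemma~\ref{lem:gram}, the induced pairing between $V^+\otimes\C^{R_B}$ and $V^-\otimes\C^{R_B}$ is $q\otimes G_B$, up to rescaling the basis vectors of $\C^{R_B}$ on each side. Since $q$ is perfect and $G_B$ is symmetric, its left kernel is $V^+\otimes\ker(G_B\Delta_B)$ for an invertible diagonal matrix $\Delta_B$.
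\end{proof}

\section{Specialization to Fermat Deformations and Examples}

\subsection{The optimal contiguity operators}

In this subsection we assume that $F$ contains a pure power of every variable. Then $\rank A_I=|I|$ for all $I$. So \eqref{eq:semismall} holds, and only $[n]$ is relevant. Moreover $\pi$ is finite, so $W^n(\A^n)=H^n_{\Dw}(\A^n)$ by (W3). Proposition~\ref{prop:span} gives the following extension of \cite[Theorem~3.10]{N}.

\begin{corollary}\label{cor:fermat}
For every $\gamma\in\Z^n$, the map $\sigma_{[n]}:L_A(\gamma)\to H^n_{\Dw}(\A^n)_\gamma$ is an isomorphism on all of $S$.
\end{corollary}

Every character has a representative with positive entries. For these representatives we can say exactly which contiguity operators have image $L_A(\gamma)$. The semigroup $\N A$ need not be saturated. Put $B_i=A_{[n]\setminus\{i\}}$.

\begin{theorem}\label{thm:shift}
Let $\gamma\in\Z_{>0}^n$ and $u\in\N^m$, and put $\Lambda=\gamma+\Z A$ and $Q=\gamma-Au+\N A$. The image of $\cdot\partial^u:M_A(-\gamma)\to M_A(-\gamma+Au)$ is isomorphic to $L_A(\gamma)$ if and only if
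\begin{equation}\label{eq:shift}
\{\nu\in\Lambda:\nu_i=0\}\subset Q+\Z B_i\qquad\text{for all }i\in[n].
\end{equation}
\end{theorem}

The left side of \eqref{eq:shift} consists of finitely many cosets of $\Z B_i$.

\begin{proof}
For a stable set $E\subset\Lambda$, let $\mathcal C[E]$ be the Koszul complex of the commuting operators
\[
\Theta_ix^\nu=\nu_ix^\nu+\sum_ja_{ij}\lambda_jx^{\nu+a_j}\qquad(i\in[n])
\]
on $\bigoplus_{\nu\in E}\C[\lambda]x^\nu$. It is a subcomplex of the Dwork complex of $\G^n$, and $H^n(\mathcal C[E])=M_A[E]$. For a difference $E$ of two nested stable sets, let $\mathcal C[E]$ be the quotient complex. If $\nu_i$ is nonzero and bounded above on such a difference, then $\Theta_i$ is triangular and bijective, so $\mathcal C[E]$ is acyclic.

Put $\Lambda_+=\Lambda\cap\Z^n_{>0}$ and $M=M_A[\Lambda_+]$. By \eqref{eq:conductor}, a nonempty stable set $E\subset\Lambda_+$ contains all $\nu\in\Lambda$ whose coordinates are large enough. Imposing these $n$ inequalities one at a time on $E$ and on $\Lambda_+$ shows that $M_A[E]\to M$ is bijective. In particular $M_A(-\gamma)=M_A[Q\cap\Lambda_+]=M$, and the contiguity operator becomes a map $M\to M_A[Q]$.

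The surjection $M\to L_A(\gamma)\subset M_A[\Lambda]$ factors through this map. Let $K$ be the kernel of the surjection. Comparing lengths, we see that the image is isomorphic to $L_A(\gamma)$ if and only if $K$ maps to zero in $M_A[Q]$. By Corollary~\ref{cor:fermat}, $K$ is spanned over $\C[\lambda]$ by the coboundaries on $\A^n$ that are not already relations in $M$. These are
\[
\rho_{i,\nu}=[\Theta_ix^\nu],\qquad\nu\in\Lambda,\quad\nu_i=0,\quad\nu_l>0\ \ (l\ne i).
\]

Assume \eqref{eq:shift}. For $l\ne i$, the identity $\Theta_i\Theta_lx^\nu=\Theta_l\Theta_ix^\nu$ gives
\[
\nu_l\,\rho_{i,\nu}=-\sum_{j\in B_i}a_{lj}\lambda_j\,\rho_{i,\nu+a_j}\quad\text{in }M.
\]
By iteration, $K$ is spanned by those $\rho_{i,\nu}$ for which all $\nu_l$ with $l\ne i$ exceed any given bound. By \eqref{eq:shift}, and by \eqref{eq:conductor} for $B_i$, these $\nu$ lie in $Q$ once the bound is large. Then $\Theta_ix^\nu$ is supported in $Q\cap\Lambda_+$ and is a relation in $M_A[Q]$. So $K$ maps to zero.

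Conversely, suppose that a coset $\mathfrak c=\nu+\Z B_i\subset\Lambda$ with $\nu_i=0$ misses $Q$. We may assume that $\nu_l>0$ for $l\ne i$. Put $E=Q\cup\{\nu'\in\Lambda:\nu'_i\ge0\}$. Both $E$ and $E\setminus\mathfrak c$ are stable. The complex $\mathcal C[\Lambda\setminus E]$ is acyclic, so
\[
H^{n-1}(\mathcal C[E])=H^{n-1}(\mathcal C[\Lambda])\subset H^{n-1}_{\Dw}(\G^n)=0.
\]
Hence the connecting map $H^{n-1}(\mathcal C[\mathfrak c])\to M_A[E\setminus\mathfrak c]$ is injective. Since $\Theta_i=0$ on $\mathcal C[\mathfrak c]$, the module $M_{B_i}[\mathfrak c]$ is a direct summand of $H^{n-1}(\mathcal C[\mathfrak c])$. The class of $x^\nu$ in this summand is nonzero by Proposition~\ref{prop:contig}, and it maps to $\pm\rho_{i,\nu}$. Thus $\rho_{i,\nu}$ is nonzero in $M_A[E\setminus\mathfrak c]$. As $M\to M_A[E\setminus\mathfrak c]$ factors through $M_A[Q]$, the module $K$ does not map to zero.
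\end{proof}

For example, take the Dwork family $\sum_i\lambda_ix_i^n+\lambda_{n+1}x_1\cdots x_n$ and $\gamma=(1,\dots,1)$. The left side of \eqref{eq:shift} is $\Z B_i$, so the first-order operator $\cdot\partial_{n+1}:M_A(-\gamma)\to M_A(0)$ already suffices.

\subsection{Families with base points}

\begin{example}\label{ex:quintic}
The family \eqref{eq:quintic} has the smooth member $x_1^4x_2+x_2^5+\dots+x_5^5=0$, and $\Z A$ consists of all vectors whose sum is divisible by $5$. We have $\rank A_I=|I|-1$ if $1\in I$ and $2\notin I$, and $\rank A_I=|I|$ otherwise. So the relevant sets are $[5]$ and $\{1,3,4,5\}$. If $B$ is the set of quintic monomials in $x_3,x_4,x_5$, then
\[
H^3_{\dR}(Y/U)\cong L_A(0)|_U\oplus L_B(0)|_U.
\]
By Corollary~\ref{cor:fermat}, the second summand is the Gauss--Manin connection of plane quintics, which has rank $12$. The first summand is therefore irreducible of rank $192$.
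\end{example}

\begin{example}\label{ex:sharp}
Let $n=2k$ and $d=k+1$, with all weights equal to $1$. Use the variables $x_0,\dots,x_k,y_1,\dots,y_{k-1}$ and the monomials
\[
x_0x_1\cdots x_k,\qquad x_i^ky_l,\qquad y_l^{k+1}.
\]
The base locus is $\{y=0,\ x_0\cdots x_k=0\}$. For general coefficients, the equations $\partial F/\partial y_l=0$ at a base point force at least $k$ of the $x_i$ to be nonzero. Then some $\partial F/\partial x_i$ is nonzero there. By Bertini's theorem, $U\neq\emptyset$.

The set $R_\emptyset$ consists of the $k+1$ subsets of $\{x_0,\dots,x_k\}$ of size $k$. The matrix $G_\emptyset$ has diagonal entries $(-k)^k$ and other entries $(-k)^{k-1}$, so its rank is $k$. Hence the trivial connection occurs $k$ times, although $|R_\emptyset|=k+1$. Thus Theorem~\ref{thm:main}(3) does not extend to $d=n/2+1$. For $k=2$, the relation says that three coplanar lines on a cubic surface add up to the hyperplane class.
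\end{example}

\begin{thebibliography}{99}
\bibitem{AS} A.~Adolphson and S.~Sperber, \emph{On monomial deformations of generalized Delsarte polynomials}, arXiv:2312.01563.
\bibitem{AM} M.~Asakura and S.-J.~Matsubara-Heo, \emph{Periods of limiting mixed Hodge structures of projective hypersurfaces}, arXiv:2603.20715.
\bibitem{Br} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.
\bibitem{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 759--772.
\bibitem{DL} J.~Denef and F.~Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275--294.
\bibitem{DF} V.~Di Gennaro and D.~Franco, \emph{Monodromy of a family of hypersurfaces}, arXiv:0803.1627.
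\bibitem{DMSS} A.~Dimca, F.~Maaref, C.~Sabbah and M.~Saito, \emph{Dwork cohomology and algebraic $\mathcal D$-modules}, Math. Ann. 318 (2000), 107--125.
\bibitem{Fu} L.~Fu, \emph{$\ell$-adic GKZ hypergeometric sheaves and exponential sums}, Adv. Math. 298 (2016), 51--88.
\bibitem{GKZ} I.~M.~Gel'fand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. 84 (1990), 255--271.
\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{KO} N.~M.~Katz and T.~Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. 8 (1968), 199--213.
\bibitem{N} R.~Negishi, \emph{GKZ systems and Gauss--Manin connections of families of projective hypersurfaces}, arXiv:2610.33602.
\bibitem{OS} A.~Otwinowska and M.~Saito, \emph{Monodromy of a family of hypersurfaces containing a given subvariety}, arXiv:math/0404469.
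\bibitem{R} T.~Reichelt, \emph{Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules}, Compos. Math. 150 (2014), 911--941.
\bibitem{RS} T.~Reichelt and C.~Sevenheck, \emph{Non-affine Landau--Ginzburg models and intersection cohomology}, arXiv:1210.6527.
\bibitem{RW} T.~Reichelt and U.~Walther, \emph{Weight filtrations on GKZ-systems}, arXiv:1809.04247.
\bibitem{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.
\bibitem{SW} M.~Schulze and U.~Walther, \emph{Hypergeometric $D$-modules and twisted Gau\ss--Manin systems}, J. Algebra 322 (2009), 3392--3409.
\bibitem{V} R.~Villaflor Loyola, \emph{Periods of complete intersection algebraic cycles}, arXiv:1812.03964.
\end{thebibliography}

\end{document}
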